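\documentclass[british,a4paper]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[First order congruences of trisecant lines]{First order Congruences
of trisecant Lines in $\p^4$ by Projection from a Trisecant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De Poi's classification of the integral surfaces in
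$\p^4$, with arbitrary singularities, whose trisecant lines generate an
irreducible congruence of order one. The main step is a comparison of
Vandermonde determinants, and no multisecant formula is quoted. We also
determine which surfaces of the list do generate such a congruence, and
correct two points of the original statement.
\end{abstract}

\maketitle

\section{Introduction}
A three-dimensional family of lines in $\p^4$ is called a congruence. It is
of the first order if a general point lies on exactly one of its lines. Our
subject is the surfaces $F\subset\p^4$ whose trisecant lines form such a
family.

Ascione, Severi and Marletta \cite{A,S,M} classified these surfaces when the
singularities are general. For smooth varieties in higher dimension see
\cite{DP3}, and for congruences with smooth fundamental scheme see \cite{P}.
The restriction on the singularities was removed by De Poi \cite{DP}, whose
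proof is the only one we know in that generality. It uses Schubert calculus,
the multiplicities of the parasitic components of the focal scheme, the
trisecant and quadrisecant formulae of Cayley and Le Barz, and Kleiman's triple
point formula.

We use none of these. Take a general trisecant $L$, and project from $L$ a
general hyperplane section $C$ of $F$ through it. Three collinear points in a
fibre would give a second trisecant meeting $L$, in a way that order one
forbids. Hence the determinant of three points of a fibre vanishes only where
two of them collide. If $C$ has degree $m\ge 6$ and arithmetic genus $g$,
counting these zeros gives
\begin{equation}\label{eq:main}
6g=(m-4)(2m-3).
\end{equation}
Castelnuovo's bound then leaves only $(m,g)=(6,3)$. This case is identified by
the Hilbert--Burch theorem, and the surfaces with $m\le5$ by classical
arguments. Relation \eqref{eq:main} is equivalent to the last formula of
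\cite[Proposition~3.10]{DP}, and the exclusion of $m=7,8$ by integrality is
taken from that paper. Counting multisecants by degrees of tautological bundles
is also an old idea; compare \cite{GP}.

The plan is the following. Section~\ref{sec:gen} contains the definitions and
some general lemmas. In Subsections~\ref{sub:genus}--\ref{sub:6} we prove the
classification under the standing assumption of \cite{DP} that the pure
fundamental locus is $F$. Subsection~\ref{sub:fund} shows that this assumption
can be dropped, and the last two subsections concern the converse.

A \emph{Del Pezzo surface in $\p^5$} will mean the anticanonical image, possibly
singular, of the plane blown up in four points in almost general position
\cite{dem}. A \emph{Bordiga surface} is an integral surface in $\p^4$ defined by
the maximal minors of a $3\times4$ matrix of linear forms.

\begin{theorem}[De Poi]\label{thm:main}
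Let $F\subset\p^4$ be an integral surface whose trisecant lines generate an
irreducible first order congruence. Then $F$ is one of the following:
\begin{enumerate}
\item a smooth projection of the Veronese surface;
\item the projection of a Del Pezzo surface $S\subset\p^5$ from a point which is
neither on $S$ nor in the plane of an irreducible conic of $S$;
\item the projection of a smooth rational normal scroll $S\subset\p^6$ from a
line disjoint from $S$;
\item a Bordiga surface.
\end{enumerate}
In the last case the matrix has rank less than two at no more than five points.
\end{theorem}

\begin{theorem}\label{thm:conv}
The trisecant lines of a surface $F$ of one of the types \textup{(1)--(4)}
generate an irreducible first order congruence if and only if
\begin{itemize}
\item[$(*)$] $F$ lies on no quadric, and only finitely many planes meet $F$ in a
curve of degree at least three.
\end{itemize}
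The general surface of each type satisfies $(*)$.
\end{theorem}

These statements differ from the arXiv text of \cite{DP} in two points, and in
both the change is necessary. First, the converse is asserted there without
$(*)$. In that form it is false, by Example~\ref{ex:quadric}. Secondly, the
Bordiga surface is said there to have at most five singular points. The points
counted in the proof, \cite[Lemma~3.15]{DP}, are those at which the matrix has
rank less than two, as above. For singular points in the usual sense the bound is
false, by Example~\ref{ex:line}.

\section{Notation, definitions and general lemmas}\label{sec:gen}
The ground field is $\mathbb C$, and intersections are scheme-theoretic. We fix
the following notation:
\begin{itemize}
\item $F\subset\p^4$ is an integral surface of degree $m$;
\item $C$ is a general hyperplane section of $F$, of arithmetic genus $g$ and
geometric genus $\pi$;
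\item $\tilde F$ is the minimal resolution of the normalization of $F$, with
canonical class $K$, hyperplane class $H$ and irregularity $q$, and
$\tilde C\subset\tilde F$ is the smooth curve over $C$;
\item $\T_xF$ is the embedded Zariski tangent space at $x$, and
$\Sigma\subset\sing(F)$ is the set of points with $\T_xF=\p^4$.
\end{itemize}
We shall use Castelnuovo's bound: an integral nondegenerate curve in $\p^3$ of
degree $m$ has arithmetic genus at most $(m-2)^2/4$, see \cite{Ha}.

\begin{definition}
A \emph{trisecant} is a line not contained in $F$ which meets $F$ in a scheme of
length at least three. The trisecants \emph{generate an irreducible first order
congruence} $B$ if their closure in the Grassmannian has a single irreducible
component $B$ of dimension at least three, and exactly one line of $B$ passes
through a general point of $\p^4$.
\end{definition}

Then $\dim B=3$. Components of smaller dimension are disregarded, which only
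weakens the hypothesis of Theorem~\ref{thm:main}.

This hypothesis implies $(*)$. Indeed, a quadric through $F$ contains every
trisecant. Also, a one-parameter family of planes meeting $F$ in curves of degree
at least three gives $\infty^3$ trisecants which do not fill $\p^4$.

\subsection{Surfaces lying on no quadric}
The arguments of this subsection are standard.

\begin{lemma}\label{lem:acm}
Suppose that $F$ lies on no quadric.
\begin{enumerate}
\item If $m\le5$, then $g\le m-4$.
\item If $(m,g)=(6,3)$ and some plane section of $C$ lies on no conic, then $F$
is a Bordiga surface.
\item Every smooth point of $C$ lies on a trisecant of $C$. In particular, a
surface satisfying $(*)$ is not a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) some plane section $\Gamma$ of $C$ imposes independent conditions
on conics; in (1) this is because a general one has no three collinear points.
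So $H^1(\I_\Gamma(t))=0$ for $t\ge2$. From
$$0\to\I_C(t-1)\to\I_C(t)\to\I_\Gamma(t)\to0$$
and Serre vanishing we get $H^1(\OO_C(1))=H^2(\I_C(1))=0$. Thus
$4\le h^0(\OO_C(1))=m+1-g$, that is, $g\le m-3$.

Suppose $g=m-3$. Then $H^1(\I_C(1))=0$, and the same sequence gives
$H^1(\I_C(t))=0$ for all $t$. The corresponding sequence for $C\subset F$ now
gives $H^1(\I_F(t))=0$ by ascending induction and $H^2(\I_F(t))=0$ by descending
induction. So $F$ is arithmetically Cohen--Macaulay. An Artinian reduction
$\mathbb C[u,v]/J$ has length $m$, and $J$ contains no quadric. This is
impossible for $m\le5$. For $m=6$ it forces $J=(u,v)^3$. Then $F$ is defined by
four cubics with three linear syzygies, and (2) follows from the Hilbert--Burch
theorem.

If (3) failed at a point, the projection from it would embed $C$ as a plane
curve of degree $m-1$. Then $g=\binom{m-2}{2}$, against (1) or Castelnuovo's
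bound. If $F$ is a cone, joining the vertex to the infinitely many trisecants of
$C$ contradicts $(*)$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $F$ be nondegenerate. The map $\Jac(\tilde C)\to\Alb(\tilde F)$ is
surjective, so $q\le\pi$. If $q=0$ and $\pi\le1$, then $F$ is the projection of a
nondegenerate surface $S\subset\p^{m+1-\pi}$ of degree $m$ from a centre disjoint
from $S$. For $\pi=0$, $S$ is the Veronese surface, a smooth rational normal
scroll or a cone. For $\pi=1$ and $m=5$, $S$ is a Del Pezzo surface.
\end{lemma}

\begin{proof}
Since $H$ is nef and big, $H^1(\OO(-H))=0$. So $H^1(\OO_{\tilde F})$ injects into
$H^1(\OO_{\tilde C})$, which is the first assertion. If $q=0$ and $\pi\le1$, then
$h^0(H)=1+h^0(H|_{\tilde C})=m+2-\pi$, and we take for $S$ the image of
$\tilde F$ under $|H|$. For $\pi=0$ the list is Del Pezzo's classification of the
surfaces of degree $m$ in $\p^{m+1}$, see \cite{EH}.

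For $\pi=1$ we have $K\cdot H<0$, so $\chi(\OO_{\tilde F})=1$. By Riemann--Roch,
$K+H$ is equivalent to an effective divisor $A$, and $A\cdot H=0$. Minimality of
the resolution gives $A^2=A\cdot K\ge0$, so $A=0$ by the Hodge index theorem.
Thus $-K=H$ is nef and $K^2=5$. Such a surface is the plane blown up in four
points in almost general position \cite{dem}, \cite[\S8.1]{Do}.
\end{proof}

\subsection{The foci of a trisecant}\label{sub:foci}
Let $B$ be an irreducible three-dimensional family of lines which fill $\p^4$,
and whose general member is a trisecant. Let $B^\circ\subset B$ be a smooth dense
open set, $\Lambda\to B^\circ$ the universal line, and $f\colon\Lambda\to\p^4$
the natural map. The ramification divisor $R$ of $f$ has degree $-2+5=3$ on the
fibres of $\Lambda$. So it cuts three points on a general line $L$, counted with
multiplicity. These are the \emph{foci} of C.~Segre \cite{CS}.

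After shrinking $B^\circ$, we may assume that $f^{-1}(F)$ is a divisor and that
the support of $R+f^{-1}(F)$ is \'etale over $B^\circ$. For $x\in L$, let $r(x)$
be the multiplicity of $x$ as a focus and $e(x)$ the length of $L\cap F$ at $x$.

\begin{lemma}\label{lem:foci}
Fix a closed set $W\subset\p^4$ of codimension $c\ge2$, and let $L\in B$ be
general.
\begin{enumerate}
\item If $x\in L\cap W$, then $r(x)\ge c-1$.
\item If $x\in L\cap F$ and $x\notin\Sigma$, then $r(x)\ge e(x)$. Equality
implies that $F$ is smooth at $x$ and $e(x)=1$.
\item If $L\cap\Sigma=\emptyset$, then $L\cap F$ consists of three reduced
points, which are smooth on $F$ and are the foci of $L$. Moreover
$L\cap W=\emptyset$ unless $F\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the pair $(L,x)$ is a general point of a prime divisor
$D\subset\Lambda$ whose image has codimension $k\ge2$. Let $s$ be a local
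equation of $D$. Choose local coordinates at $x$ in which $\overline{f(D)}$ is
$u_1=\dots=u_k=0$, and write $f^*u_i=s^{a_i}v_i$, where $a_i\ge1$ is the order
along $D$. Since $d(s^av)=s^a(dv+av\,ds/s)$, and $ds/s$ occurs at most once in a
nonzero wedge product, the Jacobian of $f$ vanishes along $D$ to order
$$r(x)\ge a_1+\dots+a_k-1.$$
This gives (1). In (2) we can take $u_1$ in the ideal of $F$, so that
$a_1\ge e(x)$ and $r(x)\ge e(x)+k-2$. If $k=2$, then $x$ is a general point of
$F$ and $u_2$ also vanishes on $F$, so $r(x)\ge2e(x)-1$. This proves (2).

In (3) we have $3\le\sum e(x)\le\sum r(x)=3$, and the first assertion follows
from (2). A point of $L\cap W$ is a focus by (1), so it lies in $F\cap W$. If
$F\not\subset W$, this set has codimension at least three, and the focus would be
multiple by (1).
\end{proof}

\section{Congruences of trisecants in $\p^4$}

\subsection{A genus formula}\label{sub:genus}
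A finite scheme is \emph{curvilinear} if its tangent spaces have dimension at
most one.

\begin{proposition}\label{prop:genus}
Let $C\subset\p^3$ be an integral curve of degree $m$ and arithmetic genus $g$,
and $L$ a line missing $\sing(C)$. Suppose that the projection
$\psi\colon C\to\p^1$ from $L$ has degree $n\ge3$, and that its fibres are
curvilinear and contain no collinear subscheme of length three. Then
$$6g=(n-1)(3m-n-6).$$
\end{proposition}

\begin{proof}
Let $E$ be the bundle on $\p^1$ whose fibre at a plane $\Pi\supset L$ is
$H^0(\OO_\Pi(1))$. It is the quotient of $\OO^{\oplus4}$ by $\OO(-1)$, so it has
rank three and degree one. By Riemann--Roch, $\deg\psi_*\OO_C=1-g-n$.

Let $\rho\colon Y\to\p^1$ be the Galois closure of $\psi$, with $Y$ smooth and
$\deg\rho=N$. Let $s_1,\dots,s_n\colon Y\to C$ be the liftings of $\rho$; each
has degree $N/n$. Evaluation defines maps
$$\rho^*\psi_*\OO_C\to\OO_Y^{\oplus n},\qquad
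\rho^*E\to\bigoplus_{i\in I}s_i^*\OO_C(1),$$
where $I$ runs over the subsets of $\{1,\dots,n\}$ with three elements. Their
determinants $\delta$ and $\delta_I$ are sections of line bundles of degrees
$N(g+n-1)$ and $N(3m/n-1)$.

We compare their orders at a point $y\in Y$. Put $O=\OO_{Y,y}$. The fibre of
$\psi$ over $\rho(y)$ is curvilinear, so its algebra has one generator. By
Nakayama's lemma
$$(\rho^*\psi_*\OO_C)_y=O[z]\Big/\prod_{i=1}^n(z-z_i),$$
where the $z_i=s_i^*z$ are distinct elements of $O$. In the basis
$1,z,\dots,z^{n-1}$, $\delta$ is a Vandermonde determinant, so
$$\ord_y\delta=\sum_{i<j}\ord_y(z_i-z_j).$$
Trivialize $\OO_C(1)$ over this semilocal algebra. The second evaluation map
factors through $A_I=O[z]/\prod_{i\in I}(z-z_i)$. The closed fibre of $A_I$ is a
subscheme of length three of a fibre of $\psi$. It is not collinear, so
$(\rho^*E)_y\to A_I$ is an isomorphism. Therefore
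$$\ord_y\delta_I=\sum_{i<j,\ i,j\in I}\ord_y(z_i-z_j).$$
Each pair lies in $n-2$ triples. Summing over $I$ and $y$ gives
$$\binom n3\Big(\frac{3m}{n}-1\Big)=(n-2)(g+n-1),$$
which is the formula.
\end{proof}

\subsection{Congruences of order one}\label{sub:cong}
Until the end of Subsection~\ref{sub:fund}, the trisecants of $F$ generate an
irreducible first order congruence $B$, and $L$ is a general line of $B$. Thus
$F$ satisfies $(*)$ and is not a cone.

\begin{proposition}\label{prop:sigma}
The line $L$ does not meet $\Sigma$.
\end{proposition}

In the setting of \cite{DP} there is nothing to prove. A point or curve met by
the general line of $B$ is what is called there a fundamental $0$- or $1$-locus,
and these are excluded by assumption; see the proof of \cite[Lemma~3.9]{DP}. We
give a proof without that assumption in Subsection~\ref{sub:fund}.

It follows that \emph{$\Sigma$ is finite}. Otherwise the lines joining a curve
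in $\Sigma$ to the points of $F$ would form a second three-dimensional family of
trisecants.

By Lemma~\ref{lem:foci} we may choose $B^\circ$ so that each of its lines meets
$F$ in three reduced smooth points, and $R=f^{-1}(F)$. Write
$L\cap F=\{x_1,x_2,x_3\}$, and let $H_i$ be the hyperplane spanned by $L$ and
$\T_{x_i}F$.

\begin{lemma}\label{lem:meet}
\begin{enumerate}
\item If a line $\ell\ne L$ of $B^\circ$ meets $L$, it does so at some $x_i$,
and then $\ell\not\subset H_i$.
\item Only finitely many trisecants outside $B^\circ$ meet $L$.
\item $H_1\ne H_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ lifts to the blow-up of $\p^4\setminus\sing(F)$ along $F$. The
lifting has ramification divisor $R-f^{-1}(F)=0$. Being \'etale and birational,
it is an open immersion. So the strict transforms of $\ell$ and $L$ are disjoint,
which is the assertion.

(2) The trisecants outside $B^\circ$ depend on at most two parameters. They lie
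in a hypersurface, which meets $L$ in a finite set. The points lying on
infinitely many of them form a constructible set of dimension at most two. This
set meets $F$ in dimension at most one, because a trisecant contains finitely
many points of $F$. By Lemma~\ref{lem:foci}(3), $L$ misses its closure.

(3) Suppose $H_1=H_2$. A tangent vector to $B$ at $L$ is a normal vector field
along $L$. Its component normal to $H_1$ is a section of $\OO_L(1)$ vanishing at
$x_1$ and $x_2$, hence zero. Then $f$ is ramified at every point of $L$, a
contradiction.
\end{proof}

Through each point of $F$ pass infinitely many lines of $B$, so every hyperplane
contains a line of $B$. Hence a general hyperplane $H'$ through the general line
$L$ is a general hyperplane of $\p^4$, and we may take $C=F\cap H'$. The pairs
$(L,H')$ depend on five parameters, so $H'$ contains infinitely many lines of
$B^\circ$.

\begin{proposition}\label{prop:six}
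If $m\ge6$, then $(m,g)=(6,3)$, and some plane section of $C$ lies on no conic.
\end{proposition}

\begin{proof}
The set of $x\in\sing(F)$ with $L\subset\T_xF$ is closed. It is finite, because
every curve in $\sing(F)$ has a point outside $\Sigma$, and the tangent space at
that point does not contain the general line $L$. The general $H'$ misses this
finite set. It contains neither the plane $H_1\cap H_2$ nor any of the lines of
Lemma~\ref{lem:meet}(2).

We check the hypotheses of Proposition~\ref{prop:genus}. The fibre of $\psi$ over
a plane $\Pi$, with $L\subset\Pi\subset H'$, is the divisor
$Z=\Pi\cap C-x_1-x_2-x_3$. If $Z$ were not curvilinear at $x$, we would have
$x\in\sing(C)\subset\sing(F)$ and $L\subset\Pi\subset\T_xF$, which we have
excluded.

Note that $x_i\in Z$ only if $\Pi$ is tangent to $C$ at $x_i$, and then
$\Pi\subset H_i$. Suppose that a line $\ell\subset\Pi$ contains a subscheme
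$Z'\subset Z$ of length three. It is a trisecant meeting $L$, so
$\ell\in B^\circ$ and $\ell\cap F=Z'$. If $\ell=L$, then $x_1,x_2\in Z$ and
$\Pi=H_1\cap H_2$, which we have excluded. If $\ell\neq L$, then $\ell$ passes
through some $x_i$ by Lemma~\ref{lem:meet}(1). So $x_i\in Z$ and
$\ell\subset\Pi\subset H_i$, against the same lemma.

Proposition~\ref{prop:genus}, with $n=m-3$, now gives \eqref{eq:main}.
Castelnuovo's bound becomes $m^2-10m+12\le0$, so $m\le8$. For $m=6,7,8$ we find
$6g=18,33,52$. Hence $m=6$ and $g=3$. Finally, for general $\Pi$, a conic through
$\Pi\cap C$ would contain $L$, and its other line would contain $Z$.
\end{proof}

By Lemma~\ref{lem:acm}(1) we have $m\ge4$, so three degrees remain.

\subsection{Case $m=4$}
Here $g=0$ by Lemma~\ref{lem:acm}(1). So $C$ is smooth and $\sing(F)$ is finite.
By Lemma~\ref{lem:reg}, $F$ is the projection from a point $o$ of a scroll or of
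the Veronese surface $S\subset\p^5$.

The projection of a quartic scroll lies on a quadric, as observed by A.~Bruno
(see \cite{DP}). Indeed, the scroll is defined by the six independent minors of a
$2\times4$ matrix of linear forms. After column operations two columns vanish at
$o$, and their minor is a quadric cone with vertex $o$.

So $S$ is the Veronese surface. If $o$ were in the plane of an irreducible conic
of $S$, that conic would map two-to-one onto a singular line of $F$. These planes
fill the secant variety of $S$. Hence $F$ is smooth, and we are in case (1).

\subsection{Case $m=5$}
Here $\pi\le g\le1$. If $\pi=0$, Lemma~\ref{lem:reg} gives case (3). Otherwise
$C$ is a smooth elliptic quintic. It lies on no quadric, since a smooth quintic
on a quadric surface has genus $0$ or $2$ \cite[IV.6.4.1]{H}.

We claim that $q=0$. If not, $\Jac(C)\to\Alb(\tilde F)$ is an isogeny. The map
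$B^\circ\to\Alb(\tilde F)$ which adds up the three points of a trisecant is
constant, because $\Lambda$ is rational. So the infinitely many lines of
$B^\circ$ in $H'$ cut on $C$ only finitely many divisor classes. Choose two lines
giving the same class. The projections from them are defined by the same complete
pencil of degree two. Thus $\lambda_0/\lambda_1=\mu_0/\mu_1$ on $C$, for suitable
equations $\lambda_0=\lambda_1=0$ and $\mu_0=\mu_1=0$ of the two lines. Then
$\lambda_0\mu_1-\lambda_1\mu_0$ is a nonzero quadric through $C$, a
contradiction.

By Lemma~\ref{lem:reg}, $F$ is the projection of a Del Pezzo surface from a point
outside it. As for $m=4$, the smoothness of $C$ keeps the centre off the planes
of the irreducible conics. This is case (2).

\subsection{Case $m=6$}\label{sub:6}
By Proposition~\ref{prop:six} and Lemma~\ref{lem:acm}(2), $F$ is a Bordiga
surface. Let $M$ be its matrix. It vanishes at no point, since $F$ is not a cone,
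so it embeds $\p^4$ linearly in the projective space of $3\times4$ matrices. At a
point where $\rk M=1$ all the maximal minors are singular. Such points lie in
$\Sigma$, so they are finite in number.

Suppose that there are six of them. They are linearly dependent. A minimal
dependent subset gives a relation $\sum_{i=1}^s a_i\otimes b_i=0$, with
$3\le s\le6$, $a_i\in\mathbb C^3$ and $b_i\in\mathbb C^4$. Let $\alpha$ and
$\beta$ be the dimensions of the spans of the $a_i$ and of the $b_i$. Sylvester's
rank inequality gives $\alpha+\beta\le s$. The $s$ points span a
$\p^{s-2}\subset\p^{\alpha\beta-1}$ which meets the Segre variety
$\p^{\alpha-1}\times\p^{\beta-1}$ in a finite set. Therefore
$$(\alpha-1)(\beta-1)\ge s-2\ge\max(1,\alpha+\beta-2).$$
This forces $\alpha=\beta=3$ and $s=6$. The six points then span $\p^4$, and
after column operations $M$ has a zero column. This is absurd, since its minors
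define a surface.

This proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:sigma}.

\subsection{Fundamental points and curves}\label{sub:fund}
The following argument uses only Section~\ref{sec:gen}.

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Suppose that $L$ meets $\Sigma$. By Lemma~\ref{lem:foci}(1) this accounts for at
least two foci. By parts (1) and (2) of that lemma,
\begin{itemize}
\item[$(\dagger)$] $L$ contains at most two points of $F$, and meets the smooth
locus of $F$ in a scheme of length at most one.
\end{itemize}
The trisecants violating $(\dagger)$ thus depend on at most two parameters. Only
finitely many of them pass through a general $x\in F$, and a general hyperplane
through $x$ contains none of these.

So the projection of $C$ from a general $x\in C$, onto a plane curve of degree
$m-1$, is an isomorphism away from the image of $\sing(C)$. By adjunction, its
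conductor on $\tilde C$ is an effective divisor equivalent to
$(m-4)(H-x)-K_{\tilde C}$. This divisor has fixed degree and is supported over
$\sing(C)$. Hence the class of $(m-4)x$ takes finitely many values as $x$ varies.
If $m=4$, then $C$ is smooth and rational by Lemma~\ref{lem:acm}(1), while the
conductor has degree two, which is impossible. So $m\ge5$ and $\pi=0$. By
Lemma~\ref{lem:reg}, $F$ is ruled by lines.

As $F$ is neither a cone nor a plane, two general rulings are skew, and a line
not in $F$ meets finitely many rulings. Three general rulings have a common
transversal. If it is not in $F$, we obtain $\infty^3$ trisecants violating
$(\dagger)$, a contradiction.

Otherwise, since $F$ contains only $\infty^1$ lines, some line $\Delta\subset F$
meets all the rulings. The projection from $\Delta$ maps $F$ onto a plane curve,
of degree at least three by $(*)$. So a general hyperplane through $\Delta$
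contains three rulings lying in distinct planes through $\Delta$. Any two of them
determine the hyperplane, so they form a general pair and are skew. Each of these
$\infty^2$ triples has $\infty^1$ transversals, and the general one is not in
$F$. Again we obtain $\infty^3$ trisecants violating $(\dagger)$.
\end{proof}

\subsection{The converse}
We use a theorem of B.~Segre \cite{BS,R}: an irreducible threefold containing
$\infty^3$ lines is a linear space, a quadric, or a union of $\infty^1$ planes.
Such an analysis of multisecants which do not fill the space is classical;
compare \cite{S,Au,Me}. The plane spanned by two trisecants is used in
\cite[Theorem~3.8]{DP}, and the construction of the trisecants of a Bordiga
surface is the well-known one of \cite[Theorem~2.6]{DP3}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We have seen that $(*)$ is necessary. Assume that it holds.

\smallskip\noindent\emph{Bordiga surfaces.}
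For $\lambda\in\p^3$ put $L_\lambda=\{x\mid M(x)\lambda=0\}$, a linear space of
dimension at least one. A point $x\notin F$ lies in exactly one $L_\lambda$, and
the coordinates of this $\lambda$ are the signed maximal minors of $M(x)$. So a
linear space not contained in $F$ lies in some $L_\lambda$ if and only if the
four cubic minors are proportional on it. Therefore the trisecants are the lines,
not in $F$, which lie in some $L_\lambda$. Likewise the planes in $(*)$ are the
$L_\lambda$ of dimension two. No $L_\lambda$ is larger, since $F$ is
nondegenerate. Thus exactly one trisecant passes through each point outside $F$
and these finitely many planes. These trisecants form an irreducible family, and
the others lie in the planes.

\smallskip\noindent\emph{Surfaces of degree four or five.}
By Lemma~\ref{lem:acm}(3), $F$ is not a cone, and infinitely many trisecants pass
through its general point. So there is an irreducible three-dimensional family of
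trisecants. Let $B'$ be any such family, not necessarily closed.

Every point $a\in F$ has multiplicity at most two. Otherwise the projection from
$a$ would map $F$ onto a surface of degree at most two, against $(*)$. A double
point of a curve is planar, so $\Sigma$ is finite. Moreover, a line through $a$
outside the tangent cone meets $F$ at $a$ with length at most two: this is
already true for the hypersurface obtained by joining $F$ to a general point.

The lines of $B'$ cannot meet $F$ only along a fixed curve. Indeed, the chords of
that curve, and the lines in the tangent cones of $F$ at its points, depend on at
most two parameters. In particular the general line of $B'$ misses $\Sigma$, and
the closure $X$ of the union of the lines of $B'$ contains $F$.

Suppose $X\ne\p^4$. By $(*)$ and Segre's theorem, $X$ is a union of planes and
not a hyperplane. The lines of $X$ through a general point $x$ lie on the quadric
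cone in $\T_xX$ defined by the second fundamental form. This cone contains a
plane, so it is a pair of planes. Hence the $\infty^1$ lines of $B'$ through $x$
fill a plane, which meets $F$ in a curve of degree at least three. This
contradicts $(*)$. So $X=\p^4$, and by Lemma~\ref{lem:foci} the general line of
$B'$ misses $\sing(F)$.

As $B'$ was arbitrary, all the trisecants through a general point miss
$\sing(F)$. It remains to show that there cannot be two of them, $\ell_1$ and
$\ell_2$. Let $\Pi$ be their plane, which meets $\sing(F)$ in a finite set. Let
$\alpha$ be the degree of the one-dimensional part of $\Pi\cap F$; by $(*)$,
$0\le\alpha\le2$. The hyperplanes through $\Pi$ cut on $\tilde F$ a pencil whose
moving part $G$ has degree $m-\alpha$. In the local ring $O$ of $F$ at a point of
$\ell_i$, the ideal of $\Pi$ is $hJ$, where $h$ defines the fixed part and $J$
the base scheme of the moving part. If $t$ cuts out $\ell_i$ in $\Pi$, then
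$$\length O/(hJ,t)\le\length O/(h,t)+\length O/J.$$
Summing over $\ell_i\cap F$, we see that the base scheme has length at least
$3-\alpha$ at these points. By the Hodge index theorem,
$$2(3-\alpha)\le G^2\le(m-\alpha)^2/m.$$
Thus $6\le m+\alpha^2/m$, which is false for $m=4,5$ and $\alpha\le2$.

\smallskip\noindent\emph{General surfaces satisfy $(*)$.}
A Bordiga surface has its ideal generated by cubics. For general $M$, the
$3\times5$ matrix defining $L_\lambda$ drops rank in codimension three, so for
finitely many $\lambda$.

In the other cases let $S$ be the Veronese surface, a smooth Del Pezzo surface or
the scroll $S_{2,3}$, and let the centre be general. Then $C$ is smooth. An
elliptic quintic and a general rational quintic lie on no quadric
\cite[IV.6.4.1 and IV, Exercise~6.2]{H}. The quadrics through the Veronese
surface are spanned by the entries of the adjugate of a symmetric $3\times3$
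matrix. The adjugate map is \'etale at an invertible matrix, so none of these
quadrics is singular at the centre. Thus $F$ lies on no quadric.

A plane as in $(*)$ gives a pencil of hyperplanes through the centre whose moving
part on $S$ has degree at most $m-3$. The Veronese surface has no such pencil. On
the Del Pezzo surface the moving part is one of the five pencils of conics, and
the fixed part varies in a net; containing the centre imposes two conditions. On
the scroll, with ruling $P$, the moving part is a pencil in $|P|$ or $|2P|$, and
the fixed part lies in $|H-P|$ or $|H-2P|$. This gives $0+4$ or $2+2$ parameters,
and containing the centre imposes four conditions. So for a general centre there
are finitely many such planes.
\end{proof}

\subsection{Final remarks}
We close with the two examples announced in the introduction.

\begin{example}\label{ex:quadric}
The scroll $S_{2,3}\subset\p^6$ is defined by the minors of a $2\times5$ matrix,
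whose columns correspond to sections of the base point free system $|H-P|$. After
general column operations, the four entries of the first two columns vanish on a
linear space of dimension at least two which meets the scroll in a finite set.
Project from a general line in that space. The image is of type (3), and it lies
on the quadric given by the minor of the two columns. So no trisecant passes
through a general point of $\p^4$.
\end{example}

\begin{example}\label{ex:line}
Let $Z\subset\p^2$ be the union of the scheme $u^2=v^2=0$ and six general points.
It has length ten and lies on no cubic. So its ideal is generated by five
quartics, with a $4\times5$ matrix $N(a)$ of linear syzygies, $a\in\p^2$. Since
$Z$ is a local complete intersection, the blow-up $X$ of $\p^2$ along $Z$ is
given in $\p^2\times\p^4$ by $N(a)x=0$. Define a $3\times4$ matrix $M$ by
$M(x)^{\mathsf T}a=N(a)x$.

The fibres of $X\to\p^4$ are linear spaces. A line in a fibre would meet $Z$ in
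length four, and there is no such line. So $\rk M\ge2$ everywhere, and $X$ maps
isomorphically onto the scheme $F$ defined by the maximal minors of $M$. Thus $F$
is a Bordiga surface. One of its charts is $u^2=tv^2$, so it is singular along a
curve.

If $\dim L_\lambda\ge2$, then $\lambda^{\mathsf T}N(a)=0$ for some $a$, which must
lie in $Z$. There $N(a)$ has rank three, so $a$ determines $\lambda$. Hence $F$
satisfies $(*)$, and its trisecants generate an irreducible first order
congruence, although $F$ has infinitely many singular points.
\end{example}

\end{document}
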